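\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\gpe}{E^{\rm GP}}
\newcommand{\tfe}{E^{\rm TF}}
\newcommand{\gpm}{\Psi^{\rm GP}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Lo}{\mathcal L}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Vortices in Fast Rotating Bose-Einstein Condensates:\\ From the Uniform Lattice to the Giant Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Gross-Pitaevskii functional in a flat circular trap, with coupling $1/\eps^2$ and rotational velocity $\Omega=\Omega_0/(\eps^2|\log\eps|)$, as $\eps\to0$. In this regime the vortex lattice gives way to a giant vortex. We describe the transition for every $\Omega_0>0$. All zeros of a minimizer in the bulk are nondegenerate and have degree $+1$. They fill an explicit annulus, with a ring free of zeros on either side, and this annulus shrinks to a circle as $\Omega_0\uparrow4/(3\pi)$. Their density is not uniform: at the inner edge it jumps from zero to $2/3$ of the rigid-body value, whatever $\Omega_0<4/(3\pi)$ is. Using the universal optimality of the triangular lattice, we also compute the energy up to $o(\Omega)$ and show that the zeros form locally triangular lattices whose spacing varies across the annulus.
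\end{abstract}

\section{Introduction}

In a container with a hard wall, the response of a Bose-Einstein condensate to rotation passes through several stages. First, quantized vortices fill the trap with uniform density. Next, the centrifugal force opens a hole and presses the condensate into a thin annulus. Finally the annulus loses its vortices and the hole carries the whole circulation. This `giant vortex' was predicted in \cite{FB,KTU}.

In Gross-Pitaevskii (GP) theory with coupling $1/\eps^2$, both ends of the last transition have been analyzed rigorously. Correggi and Yngvason \cite{CY} showed that a uniform vortex lattice gives the correct energy to subleading order when $|\log\eps|\ll\Omega\ll1/(\eps^2|\log\eps|)$; see \cite{CPRY} for Dirichlet boundary conditions. For
\beq\label{regime}
\Omega=\frac{\Omega_0}{\eps^2|\log\eps|}
\eeq
Correggi, Rougerie and Yngvason \cite{CRY} proved that the bulk has no vortices if $\Omega_0>4/(3\pi)$, in the present normalization. Rougerie \cite{R} showed that the vorticity concentrates on a circle when $\Omega_0$ tends to this value from below sufficiently slowly.

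The transition itself takes place for $0<\Omega_0<4/(3\pi)$, and this range is the subject of the present paper. We answer in it three questions raised in \cite{CY}: how the vortices are expelled, what kind of singularities they are, and how they are arranged. The density that we find is the one proposed for inhomogeneous superfluids by Sheehy and Radzihovsky \cite{SR}, cut off at two free boundaries. The closest rigorous result is that of Correggi and Rougerie \cite{CR}, who obtained such a law for $\Omega\sim|\log\eps|$ in the sense of weak convergence of the vorticity.

Energy asymptotics cannot locate individual zeros in the regime \eqref{regime}. There are $O(1/\eps)$ vortices, and a misplaced one costs far less than the error terms. We therefore work with the stream function of the exact current of the minimizer. Multiplying the minimizer by one extra vortex of either sign confines this function pointwise between two obstacles. The logarithmic peak of a vortex spans the entire gap between them, so a vortex can only sit where an obstacle is almost touched. The maximum principle then determines the stream function up to an error $O(\log|\log\eps|)$. The energy is computed afterwards.

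Several ingredients are borrowed. The multiplication formula is that of Lassoued and Mironescu \cite{LM}. Comparing a stream function with the density is the cost function method of \cite{AJR,CRY}, where it is applied to a vortex-free reference state. The use of the maximum principle follows an argument of Lieb for point charges, see \cite{RS}. For the energy we combine the stationary blow-up of Sandier and Serfaty \cite{SS2} with the heat kernel decomposition of Petrache and Serfaty \cite{PS}. The triangular lattice enters through its universal optimality, proved in the recent preprint \cite{O}; see also \cite{MS}. Vortex crystallization in a harmonic trap in the lowest Landau level regime, where the vortex density is asymptotically uniform, is treated in \cite{DS}.

\section{The Mathematical Setting}

As in \cite{CY}, the GP functional on the unit disc $\mathcal B_1$ is
\beq
\mathcal E^{\rm GP}[\Psi]=\int_{\mathcal B_1}\Big\{\Big|\Big(\nabla-i\frac\Omega2\,\vec e_z\wedge\vec r\Big)\Psi\Big|^2-\frac{\Omega^2r^2}4|\Psi|^2+\frac{|\Psi|^4}{\eps^2}\Big\}.
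\eeq
It is minimized over $\Psi\in H^1(\mathcal B_1)$ with $\|\Psi\|_2=1$. We write $\gpe$ for the minimum and $\gpm$ for any minimizer. Throughout, \eqref{regime} holds with $\Omega_0$ fixed, and
\[
L=|\log\eps|,\qquad \lambda=\frac{\pi\Omega_0}8 .
\]
The critical value $\Omega_0=4/(3\pi)$ corresponds to $\lambda=1/6$.

Dropping the kinetic term gives the Thomas-Fermi (TF) functional, with minimum $\tfe$ and minimizing density
\beq
\rho^{\rm TF}=\rho_1s_+,\qquad s=\frac{r^2-R_{\rm h}^2}{1-R_{\rm h}^2},\qquad R_{\rm h}^2=1-\frac4{\sqrt\pi\,\eps\Omega},\qquad\rho_1=\frac{\eps\Omega}{2\sqrt\pi},
\eeq
see \cite[Appendix]{CY}. The coordinate $s$ runs from $0$ at the edge of the hole to $1$ at the wall.

\paragraph{The limiting profile.} For $\lambda\le1/6$ define $s_1\le1/2$ and $s_2\in[1/2,1)$ by
\beq\label{s12}
s_1=\sqrt{3\lambda/2},\qquad 2s_2(1-s_2)^2(2+s_2)=3\lambda(1+s_2^2).
\eeq
Let $\hat s$ be the point of $[s_1,s_2]$ nearest to $s$, and put
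\beq\label{vm}
v(s)=\hat s+\frac\lambda{2\hat s},\qquad m(s)=v'(s)=\Big(1-\frac\lambda{2s^2}\Big)1_{[s_1,s_2]}(s).
\eeq
For $\lambda>1/6$ put $v=2/3$ and $m=0$. In both cases let
\beq
\Phi(s)=\frac2\lambda\int_0^st\,(v(t)-t)\,dt .
\eeq
We check in Appendix A that
\beq\label{Phi}
0\le\Phi\le s,\qquad\Phi(1)=0,\qquad\Phi\le Cs^2,\qquad\Phi=s\ \text{ where }m>0,
\eeq
\beq\label{gap}
s-\Phi\ge c\,s\dist(s,[s_1,s_2])^2\ \ \text{if }\lambda\le\tfrac16,\qquad s-\Phi\ge c\,s\ \ \text{if }\lambda>\tfrac16 .
\eeq

\paragraph{Rescaling.} Put $z=\sqrt\Omega\,\vec r\in\D=B(0,\sqrt\Omega)$ and $\psi(z)=\rho_1^{-1/2}\Psi(\vec r)$. Let
\[
M=\sqrt{L/(2\lambda)},\qquad\eta^2=2\sqrt\pi\,\eps,\qquad S=\{z:0<s<1\}.
\]
Then $\nabla s=z/(\sqrt\Omega M)$. The annulus $S$ has width about $M$ and area $|S|=8\pi\eta^{-2}$, and $r=1+O(\eps L)$ on $S$. With $A=z^\perp/2$ and $\nabla_A=\nabla-iA$, completing the square gives
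\beq\label{F}
\mathcal E^{\rm GP}[\Psi]-\tfe=\frac{2\Omega}{|S|}\F[\psi],\qquad
\F[\psi]=\int_\D|\nabla_A\psi|^2+\eta^{-2}\big[(|\psi|^2-s)^2-s_-^2\big].
\eeq
The constraint becomes $\int|\psi|^2=|S|/2$. The square bracket equals $(|\psi|^2-s_+)^2+2s_-|\psi|^2$ and is nonnegative.

With $\nabla^\perp=(-\partial_2,\partial_1)$ and the polar angle $\theta$, the limiting velocity and stream function are
\beq\label{mf}
J_*=\sqrt\Omega M(v-s)\nabla\theta,\qquad F_*=-\frac L4\Phi(s).
\eeq
They satisfy
\beq\label{mf2}
\curl J_*=m-1,\qquad-\nabla^\perp F_*=r^2sJ_*,\qquad r^2|J_*|^2=\frac L{2\lambda}(v-s)^2 .
\eeq

\paragraph{Two constants.} Let $e_\delta(w)=|\nabla w|^2+\delta^{-2}(1-|w|^2)^2$. The core energy $\gamma$ of \cite{BBH} is defined by
\beq\label{gamma}
\min\Big\{\int_{B(0,1)}e_\delta(w):\ w=e^{i\theta}\text{ on }\partial B(0,1)\Big\}=2\pi\log\frac1\delta+\gamma+o(1).
\eeq
For a lattice $\Lambda$ of density $n$, let $H_\Lambda$ be the periodic, divergence free field of mean zero with $\curl H_\Lambda=2\pi(\sum_{a\in\Lambda}\delta_a-n)$. As $\varrho\to0$,
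\beq\label{w}
\int_{\text{cell}\setminus B(0,\varrho)}|H_\Lambda|^2=2\pi\log\frac1\varrho-\pi\log n+2\pi w_\Lambda+o(1),
\eeq
where $w_\Lambda$ is a continuous function of the shape of $\Lambda$. For the triangular lattice $w_\triangle=-1.3211\ldots$, and we set $c_\triangle=\gamma/\pi+2w_\triangle$.

Positive constants $c,C$ may depend on $\Omega_0$ but not on $\eps$ or on the minimizer. A quantity is called \emph{negligible} if it is $O(L^{-K})$ for every $K$.

\section{The Main Results}

Let $Z$ be the set of zeros of $\gpm$ in the bulk
\beq\label{bulk}
C_0\,\frac{\log L}L\le s\le1-\frac1{L^2},
\eeq
where $C_0$ is a sufficiently large constant. The complement of the bulk has TF mass $O(L^{-2}\log^2L)$.

\begin{teo}[Location and density of the vortices]\label{T1}
Let $\eps$ be small enough. If $\Omega_0>4/(3\pi)$, then $Z$ is empty. If $\Omega_0\le4/(3\pi)$, the following holds.
\begin{enumerate}
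\item Every point of $Z$ is a nondegenerate zero of degree $+1$. Any two of them are at least $L^{-C}\Omega^{-1/2}$ apart.
\item Every point of $Z$ satisfies $\dist(s,[s_1,s_2])\le C\sqrt{(\log L)/L}$.
\item Let $\delta>0$. For every disc $B\subset\{\delta\le s\le1-\delta\}$ of radius $R\,\Omega^{-1/2}$ with $R\ge\sqrt{\log L}$,
\beq\label{disc}
\Big|\#(Z\cap B)-\frac\Omega{2\pi}\int_Bm(s)\,d\vec r\,\Big|\le C_\delta R\sqrt{\log L}.
\eeq
Moreover, $\#Z=\frac2{\sqrt\pi\,\eps}\big(v(1)-v(0)+O(L^{-1}\log L)\big)$.
\end{enumerate}
\end{teo}

The case $\Omega_0>4/(3\pi)$ is known from \cite{CRY}. As $\Omega_0$ increases from $0$ to $4/(3\pi)$, the interval $[s_1,s_2]$ shrinks monotonically from $[0,1]$ to the point $1/2$. Note that $m(s_1)=2/3$ throughout. The vortex annulus has of the order of $\sqrt L$ rows, and part 2 fixes its edges to within $O(\sqrt{\log L})$ rows.

\begin{teo}[Ground state energy asymptotics]\label{T2}
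For every $\Omega_0>0$,
\beq
\gpe=\tfe+\Omega\,\big(I_0|\log\eps|+I_1+o(1)\big),
\eeq
where
\[
I_0=\int_0^1s\Big[\frac{(v-s)^2}\lambda+m\Big]ds,\qquad
I_1=\frac\lambda3+\int_{\{m>0\}}s\,m\Big[\log\frac{\sqrt\pi\,s}m+c_\triangle\Big]ds .
\]
\end{teo}

As $\Omega_0\to0$, $I_0$ tends to $1/2$, the coefficient found in \cite{CY}. For $\lambda\ge1/6$ it takes the giant vortex value $1/(36\lambda)$.

Now let $\Omega_0<4/(3\pi)$, and fix $R>0$ and $0<\delta<1/2$. Call a point $\vec r$ with $s_1<s<s_2$ \emph{triangular} if there is a rotated and translated triangular lattice $\Lambda$ of density $m(s)/2\pi$ with the following property. Every point of $\Lambda$ or of $\sqrt\Omega\,(Z-\vec r)$ that lies in $B(0,R)$ has exactly one point of the other set within distance $\delta$.

\begin{teo}[Triangular arrangement]\label{T3}
The fraction of the area of $\{s_1<s<s_2\}$ occupied by triangular points tends to $1$ as $\eps\to0$.
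\end{teo}

The quoted results (Q1)--(Q4) used in the proofs are stated in Appendix B. Universal optimality (Q4) is used only in the last step of Section 6. Theorem \ref{T1} does not depend on it.

\section{Energy Upper Bound}

\begin{pro}[Energy upper bound]\label{up}
$\min\F\le\frac12|S|\,(I_0L+I_1+o(1))$.
\end{pro}

\begin{proof}
We use the coordinates $x=-\sqrt\Omega\,\theta$, of period $P=2\pi\sqrt\Omega$, and $y=Ms$. They preserve area and orientation, and on $S$ they are Euclidean up to a negligible error. In these coordinates $J_*=(y-Mv)e_x$.

\emph{The phase.} Let $N_0$ be the integer nearest to $\Omega R_{\rm h}^2/2+\sqrt\Omega Mv(0)$. For a phase $\alpha=N_0\theta+\alpha_1$ we have, up to a negligible error,
\[
\nabla\alpha-A=J_*+H,\qquad H=\nabla\alpha_1+M(v-v(0))e_x .
\]
If $\lambda\ge1/6$, take $\alpha_1=0$. Otherwise divide $Ms_1<y<Ms_2$ into layers of equal thickness $b\in[M^{1/4},2M^{1/4}]$.

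Consider a layer $y_0<y<y_0+b$ on which $m$ has mean value $\bar m$. Cut it into $k$ equal strips, whose height is as close as possible to the row distance of the triangular lattice of density $\bar m/2\pi$. On the midline of each strip place $q$ equally spaced points, where $q$ is the integer nearest to $P\bar mb/(2\pi k)$. Shift consecutive rows by half a spacing. These points belong to a lattice $\Lambda$ whose shape is within $O(1/b)$ of the triangular one. Its density $n$ differs negligibly from $\bar m/2\pi$. If $N$ points lie below the layer, define $\alpha_1$ modulo $2\pi$ by
\[
\nabla\alpha_1=H_\Lambda-2\pi\big(N/P+n(y-y_0)\big)e_x .
\]
This is possible because, by symmetry, $H_\Lambda\cdot e_x$ has mean zero on the lines halfway between rows.

Near each boundary line of the layer, $\alpha_1$ is a linear function of $x$ plus a smooth bounded periodic function. Cut off the latter in a collar of fixed width. The layers can then be glued after adjusting constants, and outside the layers we continue $\alpha_1$ independently of $y$. With $\nu=2\pi\sum_a\delta_a$, summed over all the points, we obtain $\curl H=\nu-m$. In each layer
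\beq\label{Hl}
H=H_\Lambda+O(1)1_{\rm collars}+O(b^2/M),
\eeq
and $H$ is negligible outside the layers.

\emph{The cores.} Let $\varrho=L^{-10}$, and put $u=e^{i\alpha}$ outside the discs $B(a,\varrho)$. Inside $B(a,\varrho)$, replace the factor $(z-a)/|z-a|$ of $e^{i\alpha}$ by the minimizer of $\int e_\delta$ with the same boundary values, where $\delta=\eta/\sqrt{s(a)}$. The remaining factor has covariant derivative $O(M)$. By \eqref{gamma},
\beq\label{core}
\int_{B(a,\varrho)}s|\nabla_Au|^2+\eta^{-2}s^2(1-|u|^2)^2=s(a)\Big[2\pi\log\frac{\varrho\sqrt{s(a)}}\eta+\gamma\Big]+o(1).
\eeq
Outside the discs we expand $s|J_*+H|^2$. In the terms $s|J_*|^2$ and $2sJ_*\cdot H$, the discs can be put back at a cost $o(1)$ each. By \eqref{mf2} and \eqref{Phi}, up to a negligible multiple of $|S|$,
\beq\label{cross}
2\int_SsJ_*\cdot H=2\int F_*(\nu-m)=-\pi L\sum_as(a)+\frac L2\int_Ssm .
\eeq
By \eqref{Hl} and \eqref{w}, the term $s|H|^2$ and the cores \eqref{core} together contribute
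\[
\pi\sum_as(a)\Big[L+\log\frac{\sqrt\pi\,s(a)}{m(s(a))}+c_\triangle\Big]+o(|S|).
\]
The term with $L$ cancels the first term on the right of \eqref{cross}. What remains is a Riemann sum with density $m/2\pi$.

\emph{The profile.} Take $\psi=fu$, where $f=\min(\sqrt{s_+},\,s_+/\sqrt\sigma)$ and $\sigma=\eta^{2/3}/L$. The mixed kinetic term is a multiple of $\int\partial_y|u|^2=0$. The remaining terms that involve the profile are at most
\[
|S|\Big(\frac{\log(1/\sigma)+C}{4M^2}+C\eta^{-2}\sigma^3\Big)=|S|\Big(\frac\lambda6+o(1)\Big).
\]
Finally, \eqref{core} and the Schwarz inequality give $\int\big||\psi|^2-s_+\big|\le C\eta L^{-9}|S|$. Normalizing $\psi$ therefore changes $\F$ by $o(|S|)$. Adding all contributions proves the claim.
\end{proof}

\section{Vorticity of GP Minimizers}

From now on $\psi$ is a rescaled minimizer. We work in the annuli
\[
\A_k=\{z\in\D:\ s\ge1/(kL),\ \dist(z,\partial\D)\ge L^{-20}/k\}.
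\]
Statements about $\A_k$ hold for each fixed $k$.

\subsection{A priori bounds}

The minimizer satisfies Neumann boundary conditions and
\beq\label{EL}
-\nabla_A^2\psi+2\eta^{-2}(|\psi|^2-p)\psi=0,\qquad p=s+\kappa,
\eeq
with a Lagrange multiplier $\kappa$. Testing \eqref{EL} with $\psi$ and using $\F[\psi]\le CL|S|$ gives $|\kappa|\le C\eta\sqrt L$.

We also have $\Delta|\psi|^2\ge4\eta^{-2}(|\psi|^2-p)|\psi|^2$. The function $\bar p=\frac12(p+\sqrt{p^2+\eta})\ge p_+$ has positive normal derivative on $\partial\D$, and $|\Delta\bar p|\le C\eta^{-1/2}$. Hence the maximum of $|\psi|^2-\bar p$ is attained in the interior and is at most $C\eta^{3/4}$. Thus
\beq\label{sup}
|\psi|^2\le p_++C\sqrt\eta .
\eeq
Interior elliptic estimates give $|\nabla_A\psi|\le C/\eta$ on $\A_k$.

Write $\F_U[\psi]=\int_U|\nabla_A\psi|^2+\eta^{-2}(|\psi|^2-p)^2$. On normalized functions, $\F_\D$ and $\F$ differ by a constant.

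\begin{lem}[Removal of the mass constraint]\label{qm}
Let $U\subset S$ with $|U|\le L^2$. If $\tilde\psi\in H^1$ satisfies $|\tilde\psi|\le C$ and $\tilde\psi=\psi$ outside $U$, then $\F_U[\psi]\le(1+\eta)\F_U[\tilde\psi]$.
\end{lem}

\begin{proof}
Let $X=\F_U[\psi]+\F_U[\tilde\psi]$. The function $\sqrt{1+\tau}\,\tilde\psi$ is normalized for some $\tau$ with $|\tau|\le C\eta^2\min(L^2,\eta L\sqrt X)$. Its energy is
\[
\F_\D[\tilde\psi]+\tau\int\Big(|\nabla_A\tilde\psi|^2+2\eta^{-2}(|\tilde\psi|^2-p)|\tilde\psi|^2\Big)+\tau^2\eta^{-2}\int|\tilde\psi|^4 .
\]
The first integral vanishes for $\tilde\psi=\psi$, so it is $O(X+\eta^{-1}L\sqrt X)$. Both terms with $\tau$ are therefore $O(\eta^2L^2X)$, and minimality gives the claim.
\end{proof}

On $\{s\ge1/(kL)\}$ put $u=\psi/\sqrt p$. By \eqref{sup}, $|u|$ exceeds $1$ by at most a negligible amount. Given a point $z_0$ of this set, write
\[
u_0=e^{-iA(z_0)\cdot z}u,\qquad\eta_0=\eta/\sqrt{p(z_0)},\qquad e=e_{\eta_0}.
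\]
Let $U=B(z_0,t)\cap\D$ with $\eta\le t\le L^{-2}$. On $U$ we have $p/p(z_0)=1+O(Lt)$, $|A-A(z_0)|\le t$ and $|\sqrt p\,\Delta\sqrt p|\le C$. After an integration by parts, Lemma \ref{qm} gives
\beq\label{loc}
\int_Ue(u_0)\le(1+CLt)\int_Ue(w)+CLt
\eeq
whenever $|w|\le2$ and $w=u_0$ on $\partial U\setminus\partial\D$.

\begin{lem}[Local energy bound]\label{le}
$\int_{B(z_0,L^{-2}/2)\cap\D}e(u_0)\le CL^4$.
\end{lem}

\begin{proof}
We use the projection method of Hardt and Lin \cite{HL}. For $\xi\in\mathbb C$ with $|\xi|\le1/4$, let $T_\xi$ be uniformly bi-Lipschitz maps of $\mathbb C$ that send $\xi$ to $0$ and fix all points of modulus at least $1/2$. Put $\Pi_\xi=T_\xi/\max(|T_\xi|,\eta_0)$. For any function $f$, the average of $e(\Pi_\xi(f))$ over $\xi$ is at most $CL|\nabla f|^2+C$.

Let $E(t)$ be the energy of $u_0$ in $B(z_0,t)\cap\D$, where $L^{-2}/2\le t\le L^{-2}$, and let $b=L^{-5}$. Let $\chi_1$ decrease from $1$ to $0$ for $t-b\le|z-z_0|\le t$. Let $\chi_2$ increase from $0$ to $1$ for $t-2b\le|z-z_0|\le t-b$. In \eqref{loc} take
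\[
w=(1-\chi_1)u_0+\chi_1\Pi_\xi(\chi_2u_0).
\]
In the outer layer $(1-|w|^2)^2\le C(1-|u_0|^2)^2$. Averaging over $\xi$ gives $E(t)\le CL\,(E(t)-E(t-2b)+L^3)$, that is,
\[
E(t-2b)\le(1-c/L)E(t)+CL^3 .
\]
Start from $E(L^{-2})\le\eps^{-C}$ and iterate about $L^3/4$ times.
\end{proof}

\subsection{The zeros are simple and separated}

\begin{pro}[Structure of the zeros]\label{zeros}
Every zero $a\in\A_k$ of $\psi$ is nondegenerate and has degree $d_a=\pm1$. There is a constant $K$ such that no other zero lies within distance $\ell=L^{-K}$ of $a$. With $J=\im(\bar u\nabla_Au)$ and $\nu=2\pi\sum_ad_a\delta_a$,
\beq\label{jac}
\curl J=\nu-1+\curl J'\quad\text{in }\A_k,\qquad\sup_z\|J'\|_{L^1(B(z,1)\cap\A_k)}\le\eta L^C .
\eeq
\end{pro}

\begin{proof}
We argue along arbitrary sequences $\eps\to0$ and $z_0\in\A_k$, so all statements are uniform. For $t\le L^{-30}$, Lemma \ref{le} turns \eqref{loc} into $\int_Ue(u_0)\le\int_Ue(w)+o(1)$. On $B(z_0,L^{-30})$,
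\beq\label{ueq}
-\Delta u_0=2\eta^{-2}p\,(1-|u_0|^2)u_0+O\big(L(1+|\nabla u_0|)\big).
\eeq

\emph{Step 1: the cores.} Suppose $|u(z_0)|\le1/2$. A subsequence of $u_0(z_0+\eta_0\,\cdot)$ converges in $C^1_{\rm loc}$ to a locally minimizing entire solution. By (Q3) the limit is a radial vortex. This has the following consequences.
\begin{itemize}
\item Every zero is nondegenerate, of degree $\pm1$, and its distance to other zeros is much larger than $\eta_0$.
\item Every point $z$ with $|u(z)|\le1/2$ lies within $C\eta_0$ of a zero $a$, and $|u(z)|\ge c|z-a|/\eta_0$.
\item For a large fixed $R$, $2\int_{B(a,R\eta_0)}\eta_0^{-2}(1-|u|^2)^2\ge1.9\,\pi$.
\end{itemize}

\emph{Step 2: two zeros cost twice the energy.} Multiply \eqref{ueq} by $(z-a)\cdot\nabla u_0$ and use Lemma \ref{le}. For $B(a,t)\subset B(z_0,L^{-30})$ this gives the Pohozaev inequality
\[
(1+o(1))\,t\int_{\partial B(a,t)}e(u_0)\ge2\int_{B(a,t)}\eta_0^{-2}(1-|u|^2)^2-o(1).
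\]
Let $z_0$ and $z_1$ be zeros at distance $d$. Integrate this inequality over the radii from $R\eta_0$ to $d/2$ around each of them, and over the radii from $2d$ to $t$ around $z_0$. The discs of the last family contain both cores. Hence
\beq\label{two}
\int_{B(z_0,t)}e(u_0)\ge3\pi\log(t/\eta_0)\qquad\text{for }2d\le t\le L^{-30}.
\eeq

\emph{Step 3: a circle of bounded energy.} Let $K\ge200$, $\ell=L^{-K}$ and $Q=K\log L$. Apply (Q1) in $B(z_0,L^{-30})$ with total radius $\ell$. Call $t\in[\sqrt\ell,L^{-31}]$ admissible if $\partial B(z_0,t)$ misses the resulting discs. For such $t$, let $d$ be the degree of $u_0$ on this circle and put $h(t)=t\int_{\partial B(z_0,t)}e(u_0)$. Since $|u_0|\ge1/2$ on the circle, $d^2\le Ch$. If $h\le L^5$, then
\beq\label{comp}
\int_{B(z_0,t)}e(u_0)\le2\pi|d|\log(t/\eta_0)+C(h+1).
\eeq
To see this, say for $d>0$ and $z_0=0$, compare with the following function. In $B(0,t/2)$ take the phase of $z^d-(t/4)^d$, with cores of radius $\eta_0$ at the roots. This costs at most $2\pi d\log(t/\eta_0)+Cd^2$. In the remaining annulus, interpolate the modulus and the phase linearly to those of $u_0$ on the circle. This costs at most $C(h+1)$.

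Let $Y(t)$ be the energy in $B(z_0,t)$ outside the discs. Subtracting the lower bound (Q1) from \eqref{comp}, we get
\beq\label{Y}
Y\le C\big(Q\sqrt h+h+1\big),
\eeq
with $C$ independent of $K$. For $h>L^5$ this is trivially true.

Suppose that $h\ge h_0\ge1$ for all admissible $t$. On the admissible set,
\[
\frac{dY}{d\log t}=h\ge\max\big(h_0,\ c\min(Y,Y^2/Q^2)\big).
\]
Split this set into three consecutive parts, each of logarithmic measure at least $Q/10$. After the first part, $Y\ge h_0Q/10$. After the second, $Y\ge Q^2$, provided $h_0$ is a large enough constant. After the third, $Y\ge L^{cK/10}$. For large $K$ this contradicts Lemma \ref{le}. Fix such a $K$, and choose an admissible $t$ with $h(t)<h_0$.

\emph{Step 4: separation.} Extend $u_0$ from $B(z_0,t)$ to $B(z_0,2t)$ so that it is constant on rays. This adds bounded energy and no zeros. Rescale by $t$ and apply (Q2), using \eqref{comp}; along a subsequence $d$ is constant. The limiting degrees $d_j$ satisfy $\sum d_j=d$ and $\sum|d_j|\le|d|$. So there are $|d|$ distinct limiting vortices, each of degree $\pm1$.

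Each of them carries energy at least $(2\pi-o(1))\log(t/\eta_0)$. For a small fixed $\delta$, the energy in $B(z_0,\delta t)$ is therefore at most $(2\pi+o(1))\log(t/\eta_0)$. If $z_0$ were a zero with a second zero within distance $\ell=o(t)$, this would contradict \eqref{two}.

\emph{Step 5.} Since the zeros are nondegenerate, $\curl(J/|u|^2)=\nu-1$. The field $J'=J-J/|u|^2$ satisfies $|J'|\le\big|1-|u|^2\big|\,|\nabla_Au|/|u|$. Where $|u|\ge1/2$, use Lemma \ref{le} and the Schwarz inequality. By Step 1, the rest contributes $O(\eta_0)$ for each zero. This proves \eqref{jac}.
\end{proof}

\subsection{The stream function}

The current $j=\im(\bar\psi\nabla_A\psi)$ is divergence free and tangent to $\partial\D$. Hence $j=-\nabla^\perp F$ with $F=0$ on $\partial\D$. On $\A_k$ we have $j=pJ$. With $\Lo=-\dv(p^{-1}\nabla\,\cdot\,)$ it follows that
\beq\label{LF}
\Lo F=\curl J,\qquad\Lo F_*=m-1+\text{negligible}.
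\eeq

\begin{lem}[The two obstacles]\label{obst}
$|F|\le sL/4+C\log L$ on $\A_k$.
\end{lem}

\begin{proof}
For Lipschitz $w$, equation \eqref{EL} gives the identity
\beq\label{LM}
\F_\D[\psi w]-\F_\D[\psi]=\int|\psi|^2|\nabla w|^2+\eta^{-2}|\psi|^4(1-|w|^2)^2+2j\cdot\im(\bar w\nabla w).
\eeq
Fix $z_0\in\A_k$ and take $w=\min(|z-z_0|/\eta,1)\,e^{\pm i\alpha}$, with the following phase. In $B(z_0,L^{-30})$, $\alpha$ is the polar angle around $z_0$. Outside $B(z_0,2L^{-30})$, $e^{i\alpha}=1$ except in the right-angled cone with vertex $z_0$ that points radially outward; across this cone $\alpha$ increases by $2\pi$. We can arrange that $|\nabla\alpha|\le C/|z-z_0|$ everywhere.

The part of the cone in $\D$ has diameter $O(M)$. By \eqref{sup}, the first two terms of \eqref{LM} are thus at most $\pi Ls(z_0)+C\log L$. Since $F=0$ on $\partial\D$, the third term equals
\[
2\int F\curl\im(\bar w\nabla w)=\pm\frac4{\eta^2}\int_{B(z_0,\eta)}F=\pm4\pi F(z_0)+O(1).
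\]
Here we used $|\nabla F|\le C/\eta$. By Lemmas \ref{qm} and \ref{le}, the left side of \eqref{LM} is at least $-o(1)$.
\end{proof}

We next smooth out the peaks of $F$. The function $G=F/\sqrt p$ satisfies $\sqrt p\,\Lo F=-\Delta G+qG$, where $q=\sqrt p\,\Delta p^{-1/2}$. On $\A_4$, the functions $G$, $q$ and $\nabla q$ are bounded by $L^C$.

Let $g_t(z)=(4\pi t)^{-1}e^{-|z|^2/4t}$. Put $G_t=g_t*(\zeta G)$, where $\zeta$ is a cutoff equal to $1$ on $\A_3$ and supported in $\A_4$. By \eqref{jac}, on $\A_2$ and for $\eta^2\le t\le L^{-100}$,
\beq\label{Gt}
-\Delta G_t+qG_t=2\pi\sum_ad_a\sqrt{p(a)}\,g_t(\cdot-a)-\sqrt p+O\big(L^C(\sqrt t+\eta t^{-3/2})\big).
\eeq

\begin{lem}[Vortices touch the obstacles]\label{touch}
Let $t_0$ be a sufficiently large negative power of $L$, and let $\tilde F=\sqrt p\,G_{t_0}$. For every zero $a\in\A_2$,
\beq\label{tch}
d_a\tilde F\le-sL/4+C\log L\qquad\text{on }B_a:=B(a,L\sqrt{t_0})\cap\A_2 .
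\eeq
\end{lem}

\begin{proof}
Choose $t_1=\eta^2L^{C'}$ and $t_2=L^{-C'}$ with $C'$ large. Integrate $\partial_tG_t=\Delta G_t$ using \eqref{Gt} and the separation of the zeros. For $t_1\le t\le t_2$ and $z\in\A_2$ with $|z-a|\le\ell/2$ we obtain
\beq\label{time}
G_t(z)-G_{t_2}(z)=d_a\sqrt{p(a)}\int_t^{t_2}2\pi g_\tau(z-a)\,d\tau+O(1).
\eeq
For $z=a$ and $t=t_1$ the integral equals $\frac12\log(t_2/t_1)=L/2+O(\log L)$. The bound of Lemma \ref{obst} carries over to $\sqrt p\,G_t$ for all $t\le t_2$. Therefore
\[
d_a\sqrt{p(a)}\,G_{t_2}(a)\le\frac{s(a)L}4-\frac{s(a)L}2+C\log L .
\]
Since $|\nabla G_{t_2}|\le L^C$, the function $G_{t_2}$ varies by at most $1$ on $B_a$ if $t_0$ is small enough. For $t=t_0$ the integral in \eqref{time} is $O(\log L)$. This proves \eqref{tch}.
\end{proof}

We take $t_0$ so small that the error term in \eqref{Gt} contributes $O(L^{-10})$ to $\Lo\tilde F$, and that $\sqrt{t_0}\,\ell^{-2}\le L^{-10}$.

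\begin{pro}[Uniform estimate of the stream function]\label{unif}
\[
|\tilde F-F_*|\le C\log L\qquad\text{on }\{2/L\le s\le1-L^{-2}\}.
\]
\end{pro}

\begin{proof}
On $\A_1$ let $W=\pm(\tilde F-F_*)-C_1\log L$, with $C_1$ large. We claim that $\Lo W\le CL^{-10}$ where $W>0$. Note that the Gaussian of a zero $a$ in \eqref{Gt} is negligible outside $B_a$.

For the upper sign, \eqref{tch} and $F_*\ge-sL/4$ show that $W<0$ on $B_a$ whenever $d_a=1$. Outside these discs, $\Lo W\le-m+CL^{-10}$.

For the lower sign, $W<0$ where $m>0$, because there $F_*=-sL/4$ is the lower obstacle. By \eqref{tch} and $F_*\le0$, also $W<0$ on $B_a$ whenever $d_a=-1$. Everywhere else, $\Lo W\le CL^{-10}$. This proves the claim.

The function $\beta=L^{-8}(2-s^3)$ satisfies $\Lo\beta\ge cL^{-9}$. Hence $W'=(W-\beta)_+$ is a weak subsolution for $\Lo$ in $\A_1$. By Lemma \ref{obst} it vanishes on the inner boundary $s=1/L$.

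On the outer boundary, $W'\le|\tilde F|$. This circle is at distance $L^{-20}$ from $\partial\D$, where $F=0$. By Lemma \ref{le} and the Schwarz inequality, the integral of $|\tilde F|$ over any arc of length $2$ of this circle is $O(L^{-6})$.

Now average $W'$ over rotations by angles of size at most $\Omega^{-1/2}$. Since $\Lo$ commutes with rotations, the average is a subsolution. By the maximum principle it is $O(L^{-6})$ throughout $\A_1$. Consequently the mean of $W'$ over any disc of radius $L^{-2}$ in $\A_1$ is $O(L^{-4})$. On such a disc $p$ varies by a bounded factor, so the mean value inequality for subsolutions gives $W'\le CL^{-4}$ at its center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $a$ be a zero in the region of Proposition \ref{unif}. That proposition and \eqref{tch} give
\[
s(a)-d_a\Phi(s(a))\le C\,\frac{\log L}L .
\]
If $d_a=-1$, then $s(a)\le CL^{-1}\log L$, so $a\notin Z$ for $C_0$ large. If $d_a=1$ and $a\in Z$, then \eqref{gap} gives part 2 for $\lambda\le1/6$ and a contradiction for $\lambda>1/6$. Together with Proposition \ref{zeros}, this also proves part 1.

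Let $f\in C^2$ be supported in $\{\delta/2\le s\le1-\delta/2\}$, with $|f|+|\nabla f|\le C$. In the identity $\int f\Lo(\tilde F-F_*)=\int(\tilde F-F_*)\Lo f$ we insert \eqref{LF}, \eqref{Gt} and Proposition \ref{unif}. This gives
\beq\label{count}
\Big|2\pi\sum_af(a)-\int fm\Big|\le C_\delta\log L\int\Big(|\Delta f|+\frac{|\nabla f|}M\Big)+C_\delta L^{-10}|\mathrm{supp}f| .
\eeq
For \eqref{disc}, approximate the indicator function of the disc from above and below, with transition layers of width comparable to $\sqrt{\log L}$. If instead $f$ is a fixed smooth function of $s$, the right side of \eqref{count} is $O(|S|L^{-1}\log L)$. This gives the formula for $\#Z$.
\end{proof}

\section{Energy Lower Bound}

We now prove Theorems \ref{T2} and \ref{T3}. Sums over $a$ run over the rescaled set $Z$, which has $O(|S|)$ elements, and $\nu=2\pi\sum_a\delta_a$. Let $s_0=L^{-2/3}$.

\paragraph{Step 1: the edge of the hole.} Let $\sigma=\eta^{2/3}$. Let $0\le\chi\le1$ be supported in $[\sigma,s_0]$ and equal to $1$ on $[2\sigma,s_0/2]$, with $|\chi'|\le C/s$. Put $k=\chi/(2\sqrt s)$. On each ray, regard $f=|\psi|$ as a function of $s$. Then
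\[
\int_0^{s_0}f'^2\ge\int(2f'k-k^2)=\int\frac{2\chi-\chi^2}{4s}-2\int(f-\sqrt s)k' .
\]
The last term is bounded in absolute value by
\[
C\int_\sigma^{s_0}|f^2-s|\,s^{-2}\le\eta^{-2}\int_0^{s_0}(f^2-s)^2+C .
\]
The region $s<s_0$ therefore contributes to $\F$ at least
\beq\label{edge}
(1-o(1))\,|S|\,\frac{\log(s_0/\sigma)-C}{4M^2}=|S|\Big(\frac\lambda6-o(1)\Big).
\eeq

\paragraph{Step 2: extraction of the leading term.} For $s>s_0$ put $\hat u=\psi/\sqrt s$, which differs from $u$ by a factor negligibly close to $1$. We have
\[
|\nabla_A\psi|^2\ge s|\nabla_A\hat u|^2+\tfrac12\nabla s\cdot\nabla|\hat u|^2 .
\]
Since $\hat u$ is bounded, the last term integrates to $O(|S|/M^2)$.

Let $\varrho\ll\ell$ be a large negative power of $L$, to be fixed in Step 3. By \eqref{jac} and (Q2), the energy of $\hat u$ in $B(a,\varrho)$ is at least the right side of \eqref{core}. Outside these discs we drop the potential term and use $|\nabla_A\hat u|^2\ge|J|^2$, which holds up to a negligible relative error.

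Write $J=J_*+H$, so that $\curl H=\nu-m+\curl J'$, and expand $s|J|^2$. In the terms that contain $J_*$, the discs can be put back at a cost $\varrho L^C=o(1)$ each. The integral of $s|J_*|^2$ over $0<s<s_0$ is $O(Ls_0^2|S|)=o(|S|)$.

For the cross term, let $\chi(s)$ now be a cutoff supported in $[s_0,1-L^{-2}]$ and equal to $1$ on $[2s_0,1-2L^{-2}]$. Split $F_*=\chi F_*+(1-\chi)F_*$ in \eqref{mf2}. As in \eqref{cross}, and because $\Phi\le s$, the first part contributes at least
\[
-\pi L\sum_as(a)+\frac L2\int_Ssm-o(|S|).
\]
The second part gives a field $Y=-\nabla^\perp((1-\chi)F_*)$ supported in the two edge layers. There we use $2Y\cdot H+s|H|^2\ge-|Y|^2/s$. By \eqref{Phi},
\[
\int|Y|^2/s\le CL(s_0^2+L^{-2})|S|=o(|S|).
\]

Let $\varphi=s\,\vartheta(s)$, where $0\le\vartheta\le1$ is a fixed function in $C_c^\infty(0,1)$. If $\lambda\le1/6$ we take $\vartheta=1$ near $[s_1,s_2]$. Define
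\[
\mathcal R=\F[\psi]-\tfrac12|S|\,(I_0L+\lambda/3).
\]
Together with \eqref{edge}, we have shown that
\beq\label{R1}
\mathcal R\ge\sum_as(a)\Big[\pi\log\frac{\varrho^2s(a)}{2\sqrt\pi}+\gamma\Big]+\int_{S\setminus\bigcup B(a,\varrho)}\varphi|H|^2-o(|S|).
\eeq
If $\lambda\ge1/6$, there are $O(|S|L^{-1}\log L)$ zeros. Then $\mathcal R\ge-o(|S|)$, and Theorem \ref{T2} follows. Assume from now on that $\lambda<1/6$.

\paragraph{Step 3: smearing the vortices.} Let $H_t=g_t*(\zeta H)$, where $\zeta\in C_c^\infty(0,1)$ is a fixed function of $s$ equal to $1$ near the support of $\varphi$. For bounded $t$, the effect of $\zeta$ on the support of $\varphi$ is negligible. Put
\[
N(t)=\int\varphi|H_t|^2,\qquad t_*=\varrho^2L^{-4},\qquad\varrho'=\varrho(1+L^{-1/2}).
\]
By Jensen's inequality, the part of $N(t_*)$ outside the discs $B(a,\varrho')$ is at most the integral in \eqref{R1} plus $o(|S|)$.

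Near $a$ we compare $H_{t_*}$ with the smeared vortex $K_{t_*}(\cdot-a)$, where $K_t(z)=(1-e^{-|z|^2/4t})z^\perp/|z|^2$. Their difference, its curl and its divergence are bounded in $L^2(B(a,\ell/2))$ by $L^C$, with $C$ independent of $\varrho$. This follows from Lemma \ref{le}, from \eqref{jac}, and from $\dv H=-J\cdot\nabla p/p$. Hence the difference is bounded by $L^C$ in $L^4(B(a,\ell/4))$. Choose $\varrho$ so that $\sqrt\varrho\,L^C\to0$. With Euler's constant $\gamma_E$, we get
\beq\label{K}
\int_{B(a,\varrho')}|H_{t_*}|^2=\int_{B(0,\varrho')}|K_{t_*}|^2+o(1)=\pi\log\frac{\varrho^2}{8t_*}+\pi\gamma_E+o(1).
\eeq
Thus \eqref{R1} becomes
\beq\label{R2}
\mathcal R\ge N(t_*)+\sum_as(a)\Theta(s(a),t_*)-o(|S|),\qquad\Theta(s,t)=\pi\log\frac{4st}{\sqrt\pi}+\gamma-\pi\gamma_E .
\eeq

By Proposition \ref{up}, this implies $N(t_*)\le C|S|\log L$. The same bound holds with a wider cutoff $\vartheta$. By Jensen's inequality, the integral of $|H_t|^2$ over the support of $\varphi$ is therefore $O(|S|\log L)$ for $t_*\le t\le T$, where $T$ is any fixed number.

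\paragraph{Step 4: decomposition into Gaussians.} We have $-N'=2\int\varphi|\nabla H_t|^2-\int\Delta\varphi\,|H_t|^2$. For any vector field $X$,
\[
\int\varphi|\nabla X|^2=\int\varphi(\curl X)^2+\varphi(\dv X)^2+2(X\cdot\nabla\varphi)\dv X+\nabla^2\varphi(X,X).
\]
Moreover $|\nabla\varphi|^2/\varphi+|\nabla^2\varphi|\le C/L$. With $\nu_t=g_t*\nu$ and $m_t=g_t*m$, it follows that
\beq\label{N}
N(t_*)\ge2\int_{t_*}^Tdt\int\varphi\,(\nu_t-m_t)^2-o(|S|).
\eeq
Fix $\delta\in(0,T)$. All degrees are positive and $0\le m\le1$, so for $t\le\delta$ we may use
\[
(\nu_t-m_t)^2\ge\sum_a\big(2\pi g_t(\cdot-a)\big)^2-2\nu_t .
\]
Since $\int(2\pi g_t)^2=\pi/2t$, inserting this into \eqref{N} and \eqref{R2} gives
\beq\label{R3}
\mathcal R\ge\sum_as(a)\Theta(s(a),\delta)+2\int_\delta^Tdt\int\varphi\,(\nu_t-m_t)^2-(C\delta+o(1))|S| .
\eeq

\paragraph{Step 5: the stationary limit.} Choose $z$ uniformly in $S$. Consider the pair formed by $s(z)$ and the counting measure of the points $a-z$. The expected number of these points in any fixed disc is bounded, so the laws of the pairs are tight.

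Pass to a subsequence along which they converge to the law of a pair $(s,X)$ and along which $\mathcal R/|S|\to\mathcal R_\infty$. Then $s$ is uniform on $(0,1)$. Since $M\to\infty$, the point process $X$ is stationary conditionally on $s$. Put $n=m(s)/2\pi$ and
\[
V_s(t)=\mathbb E\Big[\Big(2\pi\sum_{x\in X}g_t(x)-m(s)\Big)^2\,\Big|\,s\Big].
\]
The tails of the Gaussian sums are controlled by first moments. Hence \eqref{R3}, \eqref{count} and Fatou's lemma give, after letting $T\to\infty$,
\beq\label{R4}
\mathcal R_\infty\ge\int_{s_1}^{s_2}s\Big[n\,\Theta(s,\delta)+2\int_\delta^\infty V_s(t)\,dt\Big]ds-C\delta .
\eeq

The left side is finite, so $V_s$ is integrable at infinity for almost every $s\in(s_1,s_2)$. By the ergodic theorem, $X$ then has density $n$ almost surely. By stationarity,
\beq\label{V}
V_s(t)+m(s)^2=\frac\pi{2t}\,\mathbb E\Big[\sum_{x\in X\cap[0,1)^2}\ \sum_{y\in X}e^{-|x-y|^2/8t}\,\Big|\,s\Big].
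\eeq
The process $X$ has no multiple points, since otherwise the right side of \eqref{R4} would diverge as $\delta\to0$.

\paragraph{Step 6: conclusion.} Let $V_s^\triangle$ be the function $V_s$ for a uniformly translated triangular lattice $\Lambda$ of density $n$. By \eqref{V}, (Q4) and Fatou's lemma, $V_s\ge V_s^\triangle$.

The quantity $2\int_\delta^\infty V_s^\triangle\,dt$ is the mean of $|g_\delta*H_\Lambda|^2$. By \eqref{w} and the computation in \eqref{K},
\[
\lim_{\delta\to0}\Big[n\,\Theta(s,\delta)+2\int_\delta^\infty V_s^\triangle\,dt\Big]=\frac m2\Big[\log\frac{\sqrt\pi\,s}m+c_\triangle\Big],
\]
uniformly for $s\in[s_1,s_2]$. Letting $\delta\to0$ in \eqref{R4}, we arrive at
\beq\label{R5}
\mathcal R_\infty\ge\frac12\Big(I_1-\frac\lambda3\Big)+2\int_{s_1}^{s_2}s\int_0^\infty\big(V_s-V_s^\triangle\big)\,dt\,ds .
\eeq
The subsequence can be extracted from any given sequence $\eps\to0$. Together with Proposition \ref{up} and \eqref{F}, this proves Theorem \ref{T2}.

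Proposition \ref{up} and \eqref{R5} also force $V_s(t)=V_s^\triangle(t)$ for almost all $s$ and $t$. Let $d_n$ be the minimal distance of $\Lambda$. For the lattice, the terms with $y\ne x$ in the double sum of \eqref{V} are $O(e^{-d_n^2/8t})$ as $t\to0$. Hence, almost surely, no two points of $X$ are closer than $d_n$.

In such a packing every Voronoi cell has area at least $1/n$, with equality only for the regular hexagon of inradius $d_n/2$ \cite{FT}. By stationarity the mean area of a cell is $1/n$. So all cells are such hexagons, and $X$ is almost surely a triangular lattice of density $n$.

The pairs that correspond to triangular points include an open neighborhood of these limiting pairs. Theorem \ref{T3} therefore follows from the weak convergence of the laws. \qed

\section{Conclusions}

In a flat trap the vortex lattice turns into a giant vortex by retreating from both edges of the condensate. The remaining vortices are singly quantized. They stay locally triangular, although their density differs from the rigid-body value and varies by an amount of order one across the annulus.

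Some questions are not settled here. Theorem \ref{T1} concerns every zero in the bulk, but it says nothing about the hole or the two thin layers excluded by \eqref{bulk}. Theorem \ref{T3} is statistical: it allows a vanishing fraction of defects and does not determine the orientation of the lattice. Because the spacing varies, no single undistorted lattice fits the whole annulus. Describing how the local lattices join would require the energy beyond the order $\Omega$.

\appendix

\section{The Limiting Profile}

The function $2s(1-s)^2(2+s)/(3+3s^2)$ has negative logarithmic derivative on $[1/2,1)$ and decreases there from $1/6$ to $0$. So \eqref{s12} determines $s_2$, which decreases as $\lambda$ increases.

Let $\lambda\le1/6$.
\begin{itemize}
\item On $[0,s_1]$ we have $v=4s_1/3$, and hence $s-\Phi=s(1-s/s_1)^2$.
\item On $[s_1,s_2]$ we have $\Phi'=1$, and hence $\Phi=s$.
\item On $[s_2,1]$ we have $\Phi''=2(v(1)-2s)/\lambda\le-c$, because $v(1)\le4s_2/3$. The condition $\Phi(1)=0$ is the second equation in \eqref{s12}. By concavity, $0\le\Phi\le s-c(s-s_2)^2$ on this interval.
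\end{itemize}
For $\lambda>1/6$ we have $\Phi=2s^2(1-s)/(3\lambda)\le s/(6\lambda)$. This proves \eqref{Phi} and \eqref{gap}.

\section{Quoted Results}

\textbf{(Q1) Vortex balls} (a special case of \cite[Proposition 2.1]{SS1}). Let $\delta=\sqrt\eps\,L^{O(1)}$ and $\ell=L^{-K}$, and let $\int_Be_\delta(w)\le CL^4$ on a disc $B$. Let $B'$ be the set of points of $B$ at distance more than $\delta$ from $\partial B$. For small $\eps$ there are disjoint closed discs of total radius at most $\ell$ that cover $\{|w|<1/2\}\cap B'$. Each of them that lies in $B'$ and has degree $d$ carries energy at least $2\pi|d|(\log(\ell/\delta)-5\log L)$.

\medskip\noindent
\textbf{(Q2) Finitely many vortices} \cite{AP}. Let $\delta\to0$ and $w_\delta\in H^1(B(0,1))$, and put $\mu_\delta=\curl\im(\bar w_\delta\nabla w_\delta)$. Suppose $\int e_\delta(w_\delta)\le2\pi N\log(1/\delta)+C$ with $N$ an integer. Then a subsequence of $\mu_\delta$ converges in $(W_0^{1,\infty})^*$ to $2\pi\sum d_j\delta_{x_j}$, with distinct points $x_j$, nonzero integers $d_j$ and $\sum|d_j|\le N$. If equality holds, all $|d_j|=1$. Further, whenever $\mu_\delta\to\pm2\pi\delta_0$, one has $\int e_\delta(w_\delta)\ge2\pi\log(1/\delta)+\gamma-o(1)$.

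\medskip\noindent
\textbf{(Q3) Entire minimizers} \cite{Sa,Mi}. A solution of $-\Delta w=2(1-|w|^2)w$ in $\mathbb R^2$ that minimizes $\int e_1$ under compactly supported perturbations is a constant of modulus one or a radial vortex. Up to translation, rotation and conjugation, the latter is $f(|z|)e^{i\theta}$ with $f$ increasing from $0$ to $1$ and $f'(0)>0$. It satisfies $\int(1-f^2)^2=\pi$.

\medskip\noindent
\textbf{(Q4) Universal optimality, Gaussian case} \cite{O}. Let $X\subset\mathbb R^2$ be locally finite, let $X_R=X\cap B(0,R)$, and suppose $\#X_R/(\pi R^2)\to n>0$. If $\Lambda$ is the triangular lattice of density $n$, then for all $\alpha>0$
\[
\liminf_{R\to\infty}\frac1{\#X_R}\sum_{x\ne y\in X_R}e^{-\alpha|x-y|^2}\ge\sum_{x\in\Lambda\setminus\{0\}}e^{-\alpha|x|^2}.
\]

\end{document}
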